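\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lg}{{}^L\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tB}{\tilde{\mathcal{B}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\demo}{\noindent {\it \small Proof:}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Langlands duality for crystals of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the elements of a highest weight crystal whose weights lie
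in the Langlands dual weight lattice form a normal crystal of the dual
Lie algebra, with the string lengths predicted by Frenkel and Hernandez.
This proves their conjecture on crystals and extends it to all
symmetrizable Kac--Moody algebras. A single bijection, defined on
$\B(\infty)$, gives the duality for all highest weights at once, and in
finite type it leaves the arrows of the long simple roots unchanged. We
also give an obstruction to the two-parameter deformations that were
proposed to explain the duality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra with lacing number $r$. Put $l_i=1$ if
the simple root $\al_i$ is long and $l_i=r$ if it is short. The vectors
$l_i\al_i$ are the simple roots of the Langlands dual Lie algebra $\Lg$,
whose weight lattice thus becomes a sublattice $P'$ of the weight lattice
$P$ of $\g$. This paper is about the set
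$$
\tB(\la)=\{\text{elements of $\B(\la)$ whose weight lies in $P'$}\},
$$
where $\B(\la)$ is the crystal of the irreducible $\g$-module $L(\la)$.

The operators $e_i^{l_i},f_i^{l_i}$ act on $\tB(\la)$, with string
lengths
\begin{equation}\label{floor}
\ep_i^L=\lfloor \ep_i/l_i\rfloor,\qquad
\phi_i^L=\lfloor \phi_i/l_i\rfloor .
\end{equation}
For $\la\in P'$, Frenkel and Hernandez \cite[Theorems 2.4 and 2.6]{FH}
showed that the connected component of the highest element is the crystal
of an irreducible $\Lg$-module, and deduced an inequality of characters.
The statement on crystals is also a case of a theorem of Kashiwara
\cite[Theorem 5.1]{K4}.

For characters and modules much more is known. The character of the whole
set $\tB(\la)$ is that of an $\Lg$-module, by Littelmann \cite{Li} and
McGerty \cite{M}, and McGerty identified the multiplicities in this module
with tensor product multiplicities for $\g$. See \cite{Bo1} for another
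proof of positivity and \cite{GK} for the analogue in positive
characteristic.

These results do not describe the rest of the crystal. In fact, the other
components of $\tB(\la)$ need not be {\em normal}, that is, crystals of
modules: already for $B_2$ a component may have two highest elements.
Frenkel and Hernandez conjectured that the arrows can always be redefined
so as to give a normal crystal with the same weights and the same
functions \eqref{floor} \cite[Conjecture 6.4]{FH}. They treated $B_2$ and
a simply-laced variant by means of tableaux. Work on crystals by other
methods was announced in \cite{Bo2}, but we know of no proof for any other
non-simply laced type.

\medskip

We prove this conjecture for every symmetrizable Kac--Moody algebra and
every dominant weight $\la$, not necessarily in $P'$ (Theorem \ref{main}
and Corollary \ref{cor}). The crystal structure we obtain has three further
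properties. First, {\em no arrow with $l_i=1$ is changed}, so that for
$B_n$ and $G_2$ only one color is modified. Second, the highest component
is not changed either, so the result contains the theorems of \cite{FH}
quoted above. Third, the modification is {\em independent of $\la$}. It
comes from one bijection
$$
\Psi:\B(\infty)\longrightarrow \cH\times\B^L(\infty),\qquad
\cH=\{h\in\B(\infty)\mid \ep_i(h)<l_i\text{ for all }i\},
$$
which may be viewed as a form of Steinberg's tensor product theorem for
crystals. For $B_2$ this bijection is unique and we give it in closed form.

\medskip

The proof uses the action of $\Lg$ by divided powers at a root of unity,
which is due to Lusztig \cite[Chapter 35]{Lu}, Littelmann and McGerty. One
cannot simply read off the dual crystal from this action, since it is not
compatible with canonical bases in general; see Baumann \cite{Ba}, who
also observed that compatibility does hold for leading terms. Instead we
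construct two bases of the same space, indexed by the two sides of $\Psi$,
and a large family of subspaces spanned by parts of both. Comparing
dimensions then produces $\Psi$. Bases adapted to such subspaces go back
to Gelfand and Zelevinsky \cite{GZ}, and our way of keeping track of the
unchanged arrows is adapted from the string arguments used to compare
perfect bases \cite{BK,KKKS,Ba}.

\medskip

Section \ref{dual} contains the statement of the duality and examples. The
two bases are constructed in Section \ref{root}, and the theorem is proved
in Section \ref{proof}. In Section \ref{interp}, which is independent of
the others, we show that the interpolating representations proposed in
\cite{FH} do not always exist in the form considered there.

\section{Duality of crystals for Kac--Moody algebras}\label{dual}

Let $\g$ be a Kac--Moody algebra with Cartan matrix $(C_{i,j})_{i,j\in I}$,
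and let $r_i$ be positive integers with $r_iC_{i,j}=r_jC_{j,i}$. The simple
roots $\al_i$ are linearly independent, as are the simple coroots
$\check\al_i$, and $\al_j(\check\al_i)=C_{i,j}$. Let $P$ be a weight
lattice containing the $\al_i$ and fundamental weights $\om_i$, and let
$P^+$ be the set of dominant weights. For $\mu\in P$ we write
$\mu_i=\mu(\check\al_i)$.

Fix an integer $\ell\geq1$ and set
$$
l_i=\ell/\gcd(\ell,r_i),\qquad J=\{j\in I\mid l_j=1\},\qquad
P'=\{\mu\in P\mid \mu_i\in l_i\Z\text{ for all }i\}.
$$
Since $r_il_jC_{i,j}=l_jr_jC_{j,i}\in\ell\Z$, the numbers
$C^L_{i,j}=l_jC_{i,j}/l_i$ are integers. They form a symmetrizable
generalized Cartan matrix. We denote by $\Lg$ the corresponding Kac--Moody
algebra, with simple roots $\al_i^L=l_i\al_i$, simple coroots
$\check\al_i/l_i$ and weight lattice $P'$. It has the same Weyl group $W$
as $\g$, and objects attached to it carry a superscript $L$.

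If all $r_i$ divide $\ell$, then $C^L$ is the transpose of $C$ and $\Lg$ is
the Langlands dual of $\g$. The setting of \cite{FH} is that of a simple
Lie algebra with $\ell=r$. Our proofs work for any $\ell$.

\subsection{Reminder -- crystals}\label{rem}

Let $\B(\infty)$ be the crystal of $U_q^-(\g)$, with highest element
$u_\infty$, maps $e_i,f_i,\ep_i,\wt$, and weight-preserving involution
$b\mapsto b^*$. We use three standard facts.

(R1) For $\la\in P^+$, the crystal $\B(\la)$ is identified with
$$
\{b\in\B(\infty)\mid \ep_i(b^*)\leq\la_i\text{ for all }i\}
$$
\cite[Proposition 8.2]{K3}. The maps $e_i,\ep_i$ are those of
$\B(\infty)$. So is $f_i$, except that it gives $0$ when it leaves this
subset. The weight of $b$ in $\B(\la)$ is $\la+\wt b$.

(R2) For the arrows with colors in $J$, the crystal $\B(\la)$ is a disjoint
union of highest weight crystals $\B_J(\mu)$ of the Levi subalgebra $\g_J$
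\cite{K3}. Call $c$ {\em $J$-highest} if $\ep_j(c)=0$ for all $j\in J$.
Letting $\la$ grow, one sees that each element of $\B(\infty)$ can be
written uniquely as $y\cdot c$, with $y\in\B_J(\infty)$ and $c$
$J$-highest. Here $u_\infty\cdot c=c$, and $e_j,f_j$ $(j\in J)$ act on $y$.
Moreover,
\begin{equation}\label{levi}
y\cdot c\in\B(\la)\iff c\in\B(\la)\text{ and }y\in\B_J(\la+\wt c).
\end{equation}

(R3) There is an injection $S:\B^L(\infty)\to\B(\infty)$ with
$S(u_\infty)=u_\infty$, $Se_i=e_i^{l_i}S$ and $Sf_i=f_i^{l_i}S$, where
$S(0)=0$. For $\la\in P^+\cap P'$ one has $S^{-1}(\B(\la))=\B^L(\la)$.
This is \cite[Theorem 5.1]{K4}, expressed by means of (R1).

\subsection{Langlands duality for the whole crystal}

On $\B(\infty)$ put $\ep_i^L=\lfloor\ep_i/l_i\rfloor$, and let $\cH$ be the
set where all the $\ep_i^L$ vanish. For $\la\in P^+$ let
$$
\tB(\la)=\{b\in\B(\la)\mid\la+\wt b\in P'\},\qquad
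\cH(\la)=\cH\cap\tB(\la).
$$
If $h\in\cH(\la)$, then $(\la+\wt h)_i=\phi_i(h)-\ep_i(h)$ is a multiple of
$l_i$ greater than $-l_i$. Hence $\la+\wt h$ is dominant, and we may define
$$
\cC=\cH\times\B^L(\infty)\ \supset\
\cC(\la)=\bigsqcup_{h\in\cH(\la)}\{h\}\times\B^L(\la+\wt h).
$$
The operators $e_i,f_i$ act on $\cC$ through the second factor. We set
$\ep^L_i(h,x)=\ep_i(x)$ and $\wt(h,x)=\wt h+\wt x$. With the weight shifted
by $\la$, the set $\cC(\la)$ is a normal $\Lg$-crystal.

Our main result is the following.

\begin{thm}\label{main}
There is a bijection $\Psi:\B(\infty)\to\cC$ such that
\begin{enumerate}
\item[(a)] $\Psi$ preserves $\wt$ and $\ep_i^L$ for all $i\in I$;
\item[(b)] $\Psi(\tB(\la))=\cC(\la)$ for all $\la\in P^+$;
\item[(c)] $\Psi$ commutes with $e_j$ and $f_j$ for all $j\in J$;
\item[(d)] $\Psi(S(x))=(u_\infty,x)$ for all $x\in\B^L(\infty)$.
\end{enumerate}
\end{thm}

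\begin{cor}\label{cor}
For every $\la\in P^+$, the set $\tB(\la)$ has a structure of normal
$\Lg$-crystal, isomorphic to $\bigsqcup_{h\in\cH(\la)}\B^L(\la+\wt h)$,
with the weights of $\B(\la)$ and the string lengths \eqref{floor}. Its
arrows with colors in $J$ are those of $\B(\la)$. If $\la\in P'$, its
operators on the highest component are $e_i^{l_i},f_i^{l_i}$. In
particular, \cite[Conjecture 6.4]{FH} holds.
\end{cor}

\demo Transport the structure of $\cC(\la)$ by $\Psi$. Only $\phi_i^L$
remains to be checked. On an element of weight $\mu\in P'$ it equals
$\lfloor\ep_i/l_i\rfloor+\mu_i/l_i=\lfloor\phi_i/l_i\rfloor$. \qed

\begin{rem}
Let $\sigma=\sum_i(l_i-1)\om_i$. By the tensor product rule, the number of
components of highest weight $\mu\in P'$ is the multiplicity of
$L(\mu+\sigma)$ in $L(\sigma)\otimes L(\la)$. So on characters the
corollary gives back McGerty's branching rule \cite{M}.
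\end{rem}

We will need a numerical form of (b). Let $\cZ$ stand for either
$\B(\infty)$ or $\cC$, and $\cZ(\la)$ for $\tB(\la)$ or $\cC(\la)$,
respectively. Put
\begin{equation}\label{mi}
m_i(b)=\ep_i(b^*),\qquad
m_i(h,x)=\max\{\ep_i(h^*),\ l_i\ep_i(x^*)-(\wt h)_i\}.
\end{equation}
As $\wt x\in P'$, (R1) gives in both cases
\begin{equation}\label{member}
z\in\cZ(\la)\iff \la+\wt z\in P'\text{ and }\la_i\geq m_i(z)
\text{ for all }i.
\end{equation}

\subsection{Examples}

Two examples will illustrate the theorem; they are not used in its proof.
We parametrize $\B(\infty)$ by Lusztig data. Recall that $\ep_i(b)$
(resp.\ $\ep_i(b^*)$) is the coordinate of $\al_i$ for a convex order in
which $\al_i$ comes first (resp.\ last). It is computed with the piecewise
linear transition maps of \cite{BZ}. We write $a_+=\max(a,0)$.

Let $\g=B_2$, with $l_1=1$ and $l_2=2$. Use the data
$n=(n_1,n_2,n_3,n_4)$ for the order
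$\al_1,\al_1+\al_2,\al_1+2\al_2,\al_2$, and the data $x=(x_1,\dots,x_4)$
for the corresponding order for $\Lg$. For $n_1=x_1=0$ one has
$$
\ep_2(n)=2n_3+\max(n_2,n_4),\qquad \ep_1(n^*)=n_3+(n_2-n_4)_+,
$$
$$
\ep_1(x^*)=x_3+2(x_2-x_4)_+ .
$$
So $\cH$ consists of the four elements $h=(0,s,0,s')$ with
$s,s'\in\{0,1\}$. We label $(h,x)\in\cC$ by $(x_1,2x_2+s,x_3,2x_4+s')$.
This labeling respects weights.

\begin{prop}
For $B_2$ the bijection of Theorem \ref{main} is unique. It is given by
$$
\Psi(n)=\begin{cases}
n+(0,-1,1,-1)&\text{if $n_2<n_4$, $n_2$ is odd, $n_4$ is even},\\
n-(0,-1,1,-1)&\text{if $n_2<n_4$, $n_2$ is even, $n_4$ is odd, $n_3>0$},\\
n&\text{otherwise}.
\end{cases}
$$
\end{prop}

\demo On both sides $f_1$ adds $1$ to $n_1$, so by (c) we may assume
$n_1=0$. By (a), (b) and \eqref{member}, $\Psi$ preserves $\wt$ and $m_1$.
Elements of the same weight differ by multiples of $(0,-1,1,-1)$, so these
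two functions separate the $J$-highest elements of $\B(\infty)$. By the
theorem they also separate those of $\cC$. It therefore suffices to check
that the displayed map preserves $m_1$.

By \eqref{mi}, the value of $m_1$ on the element of $\cC$ labeled $n$ is
$$
\max\{(s-s')_+,\ x_3+2(x_2-x_4)_++s-s'\}.
$$
This is $n_3+(n_2-n_4)_+$, unless $n_2<n_4$ and $n_2+n_4$ is odd. In that
case it is $n_3+1$ for odd $n_2$ and $(n_3-1)_+$ for even $n_2$. The claim
follows. \qed

\medskip

For $\la=\om_1+2\om_2$ we get components with $16$, $10$, $5$ and $4$
elements, whereas $f_1,f_2^2$ give components with $16$, $15$ and $4$
elements \cite[Section 6.2]{FH}.

The second example shows that it may be impossible to keep the arrows of
one given short root, even if all other arrows are allowed to change.

\begin{prop}
Let $\g=C_n$, $n\geq4$, with $l_1=\dots=l_{n-1}=2$ and $l_n=1$. There is
$\la\in P^+\cap P'$ for which no bijection from $\tB(\la)$ to a normal
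$\Lg$-crystal preserves the weight and all $\ep_i^L$, and also intertwines
$f_2^2$ with $f_2$.
\end{prop}

\demo The nodes $1,2,3$ form a diagram of type $A_3$ for both algebras. In
type $A_3$, let $z$ have Lusztig datum $(a,c_1,c_3,u,d_1,d_3)$ for the
order
$\al_2,\al_1+\al_2,\al_2+\al_3,\al_1+\al_2+\al_3,\al_1,\al_3$.
Two braid moves give
$$
\ep_1(z)=c_1+(u+(d_1-c_3)_+-a)_+,\qquad
\ep_3(z)=c_3+(u+(d_3-c_1)_+-a)_+ .
$$
Write $\wt z=-\sum k_i\al_i$. If $\ep_2(z)=a=0$ and $k\geq k_1,k_3$, then
\begin{equation}\label{delta}
\ep_1(z)+\ep_3(f_2^kz)=\max(k_1,k_2),\qquad
\ep_3(z)+\ep_1(f_2^kz)=\max(k_3,k_2).
\end{equation}

Take $b=(0,2N,2N+1,1,1,0)$, of weight
$-(N+1)(\al_1^L+\al_3^L)-(2N+1)\al_2^L$. Let $k=N+1$, and choose
$\la\in P^+\cap P'$ with $f_2^{2k}b\in\B(\la)$. We have
$$
\ep_1^L(b)+\ep_3^L(f_2^{2k}b)=2N,\qquad
\ep_3^L(b)+\ep_1^L(f_2^{2k}b)=2N+1.
$$
Suppose that a bijection as in the statement exists. Its target has the
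character of $\cC(\la)$, so we may take it to be $\cC(\la)$. Let $(h,x)$ be
the image of $b$. The set $\cH$ is finite, since $\cH^*=\B(\sigma)$. So for
large $N$ the weight of $x$ satisfies $k_2\geq k_1,k_3$. The two sums
\eqref{delta} are then equal for $z=x$, a contradiction. \qed

\section{Two bases at a root of unity}\label{root}

\subsection{Reminder -- canonical bases}

Let $E_i^{(n)},F_i^{(n)}$ be the divided powers in $U_q(\g)$. Quantum
binomial coefficients with index $i$ are taken at $q^{r_i}$. The integral
form of $U_q^-(\g)$ has the canonical basis $(G(b))_{b\in\B(\infty)}$, and
\begin{equation}\label{lead}
F_i^{(n)}G(b)\in{\ep_i(b)+n\brack n}_i G(f_i^nb)
+\sum_{\ep_i(b')>\ep_i(b)+n}\Z[q^{\pm1}]\,G(b').
\end{equation}
Let $v_\la$ be the highest vector of the simple module of highest weight
$\la\in P^+$. Then $G(b)v_\la=0$ for $b\notin\B(\la)$. The other
$G(b)v_\la$ are a basis of an integral form of this module, which is stable
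under all divided powers. At $q=1$ the two integral forms give
$U(\mathfrak n_-)$ and $L(\la)$. For these facts see \cite{K1},
\cite[Section 3.1]{K2} and \cite[Chapters 14, 19, 33]{Lu}.

On a vector of weight $\mu$ one has \cite[23.1.3]{Lu}
\begin{equation}\label{EF}
E_i^{(n)}F_i^{(n)}=\sum_{k=0}^n{\mu_i\brack k}_iF_i^{(n-k)}E_i^{(n-k)}.
\end{equation}

We now specialize $q$ to $\zeta=\exp(\pi\sqrt{-1}/\ell)$. Then
$\zeta^{2r_i}$ has order $l_i$, and $\eta_i=\zeta^{r_il_i^2}$ is a sign. The
quantum Lucas formula \cite[Lemma 34.1.2]{Lu} gives, for $m\in\Z$,
$0<k<l_i$ and $a\geq0$,
\begin{equation}\label{lucas}
{ml_i\brack k}_i=0,\qquad {ml_i\brack l_i}_i=\eta_i^{m+1}m,\qquad
{a+l_i\brack l_i}_i=\pm(\lfloor a/l_i\rfloor+1).
\end{equation}

Let $M=\bigoplus_\beta M_\beta$ and $V(\la)$ be the complex vector spaces
obtained by specializing the two integral forms. Put
$\tilde V(\la)=\bigoplus_{\mu\in P'}V(\la)_\mu$. Let
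$\pi_\la:M\to\tilde V(\la)$ be the map $m\mapsto mv_\la$ followed by the
projection along the other weight spaces. It is surjective, and its kernel
$N_\la$ is spanned by the $G(b)$ with $b\notin\tB(\la)$.

\subsection{The action of the dual Lie algebra}

The following construction is that of \cite{Li,M}. We include a proof,
because we need a normalization which does not depend on $\la$ and which
works for all $C$ and $\ell$.

The signs $\kappa_{ij}=\eta_i^{C^L_{i,j}}=\zeta^{l_il_jr_iC_{i,j}}$ satisfy
$\kappa_{ij}=\kappa_{ji}$ and $\kappa_{ii}=1$. Order $I$, and choose
homomorphisms $\tau_i$ from the root lattice of $\g$ to $\C^\times$ with
$\tau_i(\al_j^L)=\kappa_{ij}$ for $i<j$ and $\tau_i(\al_j^L)=1$ for
$i\geq j$. Then
\begin{equation}\label{sign}
\tau_i(\al_j^L)\kappa_{ij}=\tau_j(\al_i^L)\qquad(i,j\in I).
\end{equation}
On $M_\beta$ define $\X_i^-=\tau_i(\beta)F_i^{(l_i)}$, acting by left
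multiplication. On $\tilde V(\la)_\mu$ define
$$
\X_i^-=\tau_i(\mu-\la)F_i^{(l_i)},\qquad
\X_i^+=\tau_i(\la-\mu)\,\eta_i^{1+\mu_i/l_i}E_i^{(l_i)}.
$$
The map $\pi_\la$ commutes with the $\X_i^-$. Let $\mathbf u$ be the
enveloping algebra of the negative part of $\Lg$.

\begin{lem}\label{action}
The operators $\X_i^\pm$ make $\tilde V(\la)$ a direct sum of irreducible
integrable highest weight $\Lg$-modules. The operators $\X_i^-$ make $M$ a
graded $\mathbf u$-module.
\end{lem}

\demo By \eqref{sign}, on $\tilde V(\la)_\mu$ we have
$$
[\X_i^+,\X_j^-]=\tau_i(\la-\mu)\,\tau_j(\mu-\la)\,\tau_j(\al_i^L)\,
\eta_i^{1+\mu_i/l_i}\,[E_i^{(l_i)},F_j^{(l_j)}].
$$
This is $0$ for $i\neq j$. For $i=j$ it is $\mu_i/l_i$, by \eqref{EF} and
\eqref{lucas}.

Thus $Y_\mu=\bigoplus_{k\in\Z}\tilde V(\la)_{\mu+k\al_i^L}$ is an
$\mathfrak{sl}_2$-module under $\X_i^\pm$. It is finite-dimensional, since
$V(\la)$ has the character of $L(\la)$. For $j\neq i$, the element $\X_j^-$
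of $\operatorname{Hom}(Y_\mu,Y_{\mu-\al_j^L})$ has weight $-C^L_{i,j}$ and
is killed by $\operatorname{ad}\X_i^+$. Hence it is killed by
$(\operatorname{ad}\X_i^-)^{1-C^L_{i,j}}$. The same argument applies with
the signs exchanged. So the Serre relations hold and $\Lg$ acts
\cite[Theorem 9.11]{Kac}. The module is integrable, and its weight spaces
are finite-dimensional. Its weights lie in the finitely many cones
$\la-\sum_i k_i\al_i-\sum_i\Z_{\geq0}\al_i^L$ with $0\leq k_i<l_i$. The
first assertion now follows from \cite[Theorem 10.7]{Kac}.

For any given $\beta$, the map $\pi_\la$ is injective on $M_\beta$ when
$\la+\beta\in P'$ and all $\la_i$ are large. Hence the $\X_i^-$ satisfy the
Serre relations on $M$ as well. \qed

\subsection{Adapted bases}

Recall that $\cZ$ is $\B(\infty)$ or $\cC$.

\begin{prop}\label{bases}
Fix $\la\in P^+$. For each of the two choices of $\cZ$, the space $M$ has a
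basis $(g_z)_{z\in\cZ}$, with $g_z\in M_{\wt z}$, such that
\begin{enumerate}
\item[(i)] for $i\in I$ and $n\geq0$, the subspace $(\X_i^-)^nM$ is spanned
by the $g_z$ with $\ep_i^L(z)\geq n$;
\item[(ii)] for $j\in J$, $a\geq0$ and $\ep^L_j(z)=0$, we have
$(\X_j^-)^ag_z\in\C^\times g_{f_j^az}+(\X_j^-)^{a+1}M$;
\item[(iii)] $N_\la$ is spanned by the $g_z$ with $z\notin\cZ(\la)$.
\end{enumerate}
\end{prop}

\demo For $\cZ=\B(\infty)$ take $g_b=G(b)$. By \eqref{lead} and
\eqref{lucas}, $\X_i^-G(b)$ is a non-zero multiple of $G(f_i^{l_i}b)$ plus
terms with larger $\ep_i$. For each $k\geq 0$, the map $f_i^{l_i}$ is a
bijection from $\{\ep_i\geq k\}$ to $\{\ep_i\geq k+l_i\}$. By triangularity
in each weight space, $\X_i^-$ maps the span of the first set onto the span
of the second. This proves (i) and (ii), and (iii) was noted above. In
particular, the $G(h)$ with $h\in\cH$ give a basis of $M/M'$, where
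$M'=\sum_i\X_i^-M$.

Next we show that any homogeneous elements $w_h\in G(h)+M'$ $(h\in\cH)$
generate $M$ freely over $\mathbf u$ (compare \cite[35.4]{Lu}). They
generate $M$, by induction on the height of the weight. Put
$\rho=\sum\om_i$, $\rho^L=\sum l_i\om_i=\rho+\sigma$, and
$$
\Delta=\sum_{w\in W}\det(w)e^{w\rho-\rho},\qquad
\Delta^L=\sum_{w\in W}\det(w)e^{w\rho^L-\rho^L}.
$$
By the denominator formula, $M$ and $\mathbf u$ have characters $1/\Delta$
and $1/\Delta^L$. By (R1) we have $\cH^*=\B(\sigma)$, so the Weyl--Kac
formula \cite[Theorem 10.4]{Kac} gives
$\sum_{h\in\cH}e^{\wt h}=\Delta^L/\Delta$. Thus $M$ has the same character
as the free module on generators of weights $\wt h$, and the claim follows.

We now adapt the $w_h$ to $\la$. The space
$$
\tilde V(\la)\Big/\sum_i\X_i^-\tilde V(\la)=M/(N_\la+M')
$$
has a basis given by the $G(h)$ with $h\in\cH(\la)$. By Lemma \ref{action},
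the space of vectors killed by all $\X_i^+$ maps isomorphically onto it. So
for $h\in\cH(\la)$ we can choose $w_h$ such that $\pi_\la(w_h)$ is a highest
weight vector. Then $\tilde V(\la)$ is the direct sum of the irreducible
modules $\mathbf u\,\pi_\la(w_h)$, of highest weights $\la+\wt h$. For
$h\notin\cH(\la)$ take $w_h=G(h)$, so that $\pi_\la(w_h)=0$.

Let $(G^L(x))$ be the canonical basis of $\mathbf u$, obtained from that of
$U_q^-(\Lg)$ at $q=1$. For $\cZ=\cC$ put
$$
g_{(h,x)}=G^L(x)\,w_h .
$$
This is a basis of $M$, by freeness. Properties (i) and (ii) follow from
\eqref{lead} for $\Lg$ at $q=1$, by the same triangularity argument as
above. Finally, $\pi_\la(g_{(h,x)})=G^L(x)\pi_\la(w_h)$ vanishes for
$(h,x)\notin\cC(\la)$, and the remaining vectors form a basis of
$\tilde V(\la)$. This is (iii). \qed

\section{Proof of Theorem \ref{main}}\label{proof}

The matrices $C$ and $C^L$ agree on $J\times J$. So by (R2), in both cases
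every element of $\cZ$ is uniquely of the form $y\cdot c$, with
$y\in\B_J(\infty)$ and $c$ in the set $\cZ^0$ of $J$-highest elements. As
$\al_j\in P'$ for $j\in J$, \eqref{levi} gives
\begin{equation}\label{levi2}
y\cdot c\in\cZ(\la)\iff c\in\cZ(\la)\text{ and }y\in\B_J(\la+\wt c).
\end{equation}
We have to match the two sets $\cZ^0$ in such a way that the functions
$y\mapsto\ep_i^L(y\cdot c)$ agree on all of $\B_J(\infty)$. To do this we
express these functions through subspaces of $M$.

\subsection{Following the unchanged arrows}

For $y\in\B_J(\infty)$ we define a homogeneous operator $D_y$ on $M$ and a
graded subspace $K_y\subset M$, by induction on the height of $y$. Put
$$
D_{u_\infty}=1,\qquad K_{u_\infty}=\sum_{j\in J}\X_j^-M.
$$
For $y\neq u_\infty$, fix once and for all $j\in J$ with $a=\ep_j(y)>0$, let
$y'=e_j^ay$, and put
$$
D_y=(\X_j^-)^aD_{y'},\qquad K_y=(\X_j^-)^aK_{y'}+(\X_j^-)^{a+1}M.
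$$
These definitions involve no choice of a basis.

\begin{lem}\label{string}
Let $(g_z)_{z\in\cZ}$ be a basis as in Proposition \ref{bases}. Then

(1) $K_y$ is spanned by basis vectors, none of which is a $g_{y\cdot c}$
with $c\in\cZ^0$,

(2) $D_yg_c\in\C^\times g_{y\cdot c}+K_y$ for $c\in\cZ^0$,

(3) $D_yg_z\in K_y$ for $z\notin\cZ^0$.
\end{lem}

\demo By (i), $K_{u_\infty}$ is spanned by the $g_z$ with $z\notin\cZ^0$.
This settles the case $y=u_\infty$.

Assume the lemma for $y'$. By (i) and (ii), modulo $(\X_j^-)^{a+1}M$ the
vector $(\X_j^-)^ag_z$ is a non-zero multiple of $g_{f_j^az}$ if
$\ep_j^L(z)=0$, and is zero otherwise. Hence $K_y$ is spanned by the $g_z$
with $\ep_j^L(z)>a$, together with the $g_{f_j^az}$ for which
$\ep_j^L(z)=0$ and $g_z\in K_{y'}$. Now
$$
y\cdot c=f_j^a(y'\cdot c),\qquad \ep_j^L(y'\cdot c)=0,\qquad
g_{y'\cdot c}\notin K_{y'}.
$$
As $f_j^a$ is injective, (1) follows. Statements (2) and (3) are obtained by
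applying $(\X_j^-)^a$ to the same statements for $y'$. \qed

\medskip

For a triple $t=(y,i,n)\in\B_J(\infty)\times I\times\Z_{\geq0}$, let
$$
A_t(\cZ)=\{c\in\cZ^0\mid\ep_i^L(y\cdot c)\leq n\}.
$$
Let $\cZ^0_\beta$ be the finite set of elements of $\cZ^0$ of weight
$\beta$.

\begin{lem}\label{count}
For any weight $\beta$, any $\la\in P^+$ and any finite set $T$ of triples,
the cardinality of
$$
\cZ_\beta^0\cap\cZ(\la)\cap\bigcap_{t\in T}A_t(\cZ)
$$
is the same for $\cZ=\B(\infty)$ and for $\cZ=\cC$.
\end{lem}

\demo For $t=(y,i,n)$ let $R_t$ be the kernel of the map
$$
M\longrightarrow M\big/\big(K_y+(\X_i^-)^{n+1}M\big)
$$
induced by $D_y$. Take either basis of Proposition \ref{bases} for the given
$\la$. The subspace we divide by is spanned by basis vectors. By (i) and
Lemma \ref{string}, the map sends the $g_c$ with $c\in A_t(\cZ)$ to non-zero
multiples of distinct basis vectors of the quotient, and it kills all other
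$g_z$. So $R_t$ is spanned by the $g_z$ with $z\notin A_t(\cZ)$. Using
(iii), we find that the cardinality in question is
$$
\dim\Big(M\Big/\big(K_{u_\infty}+N_\la+\sum_{t\in T}R_t\big)\Big)_\beta .
$$
This number does not depend on $\cZ$. \qed

\subsection{Construction of the bijection}

Define the {\em type} of $c\in\cZ^0$ to consist of its weight, the functions
$y\mapsto\ep_i^L(y\cdot c)$ for $i\in I$, and the set of $\la\in P^+$ such
that $c\in\cZ(\la)$.

\begin{lem}\label{type}
Each type occurs the same number of times in $\B(\infty)^0$ and in $\cC^0$.
\end{lem}

\demo Fix $\beta$ and let $\Lambda=\{\la\in P^+\mid\la+\beta\in P'\}$. The
set $\cZ(\la)$ does not meet $\cZ^0_\beta$ unless $\la\in\Lambda$. So the
type of $c\in\cZ^0_\beta$ records exactly which of the sets $A_t(\cZ)$ and
$\cZ(\la)$, $\la\in\Lambda$, contain $c$.

By \eqref{member}, we have $\cZ^0_\beta\subset\cZ(\la)$ for both $\cZ$ when
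$\la\in\Lambda$ is large enough. Moreover, for $\la,\la'\in\Lambda$ the
weight $\la''=\sum_i\min(\la_i,\la_i')\om_i$ lies in $\Lambda$, and
$$
\cZ^0_\beta\cap\cZ(\la)\cap\cZ(\la')=\cZ^0_\beta\cap\cZ(\la'').
$$
Thus every finite intersection of our sets inside $\cZ^0_\beta$, including
$\cZ^0_\beta$ itself, is covered by Lemma \ref{count}. It has the same
cardinality for both $\cZ$.

Each $t$ and each $\la$ gives a pair of subsets, one of
$\B(\infty)^0_\beta$ and one of $\cC^0_\beta$. These two sets are finite, so
only finitely many distinct pairs occur. By inclusion--exclusion, the number
of elements lying in some prescribed sets of this finite family, and in none
of the others, is the same on both sides. \qed

\medskip

Let $x\in\B^L(\infty)$ be $J$-highest. We claim that $S(x)$ and
$(u_\infty,x)$ have the same type. By (R3), $S(x)$ is $J$-highest of weight
$\wt x$, and $y\cdot S(x)=S(y\cdot x)$. Hence
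$\ep_i^L(y\cdot S(x))=\ep_i(y\cdot x)$. Again by (R3), each of the two
elements lies in $\cZ(\la)$ if and only if $\la\in P'$ and $x\in\B^L(\la)$.
This proves the claim.

By Lemma \ref{type}, the assignment $S(x)\mapsto(u_\infty,x)$ therefore
extends to a type-preserving bijection $\Psi^0:\B(\infty)^0\to\cC^0$. Put
$$
\Psi(y\cdot c)=y\cdot\Psi^0(c).
$$
This is a bijection, and it satisfies (c) and (d) by construction. Property
(a) holds because types are preserved, and (b) holds for the same reason
together with \eqref{levi2}. This completes the proof of Theorem \ref{main}.
\qed

\begin{rem}
The root of unity serves only to prove Lemma \ref{type}. The bijection
itself is described in terms of crystals: in each weight one matches
finitely many elements according to their type. Outside $B_2$ we claim
neither uniqueness nor a closed formula.
\end{rem}

\section{An obstruction for interpolating representations}\label{interp}

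Frenkel and Hernandez proposed to explain the duality by deforming $L(\la)$,
for $\la\in P^+\cap P'$, to a module over a two-parameter algebra
$\mathcal U_{q,t}(\g)$ \cite[Conjecture 5.1]{FH}. In the deformations they
consider for $B_2$, the Cartan generators act through the weights, and the
restriction to the rank one subalgebra of the short root is required to be a
sum of the modules $V_n$ of \cite[Section 4]{FH}. These requirements make
sense for every non-simply laced simple $\g$. We show that they cannot
always be met.

Let $i,j$ be adjacent nodes with $r_i=r>1$ and $r_j=1$, so that
$C_{i,j}=-1$ and $C_{j,i}=-r$. Write $[n]_x=(x^n-x^{-n})/(x-x^{-1})$. On a
deformation $V$ as above, the generators $X_k^\pm$ have weights $\pm\al_k$,
and the formulas of \cite[Sections 3 and 4]{FH} give
\begin{equation}\label{qt}
\begin{gathered}
{}[X_i^\pm,X_j^\mp]=0,\qquad
[X_i^+,X_i^-]=[\mu_i]_{q^rt}\ \text{ on }V_\mu,\\
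X_j^+X_j^-w=\gamma\,[\mu_j]_{qt}\,w\quad
\text{if }w\in V_\mu,\ \mu_j\in r\Z,\ X_j^+w=0 .
\end{gathered}
\end{equation}
Here $\gamma$ is a non-zero scalar independent of $\mu$.

\begin{prop}
Let $V$ be a $P$-graded vector space over a field containing $\C(q,t)$, with
the character of $L(2\om_i)$. There are no operators $X_i^\pm,X_j^\pm$ on
$V$, of weights $\pm\al_i,\pm\al_j$, satisfying \eqref{qt}.
\end{prop}

\demo Suppose that there are. Let $w_0\neq0$ have weight $2\om_i$, and put
$w_k=(X_i^-)^kw_0$ for $k=1,2$. Then $X_i^+w_k=[2]_{q^rt}w_{k-1}$, so
$w_k\neq0$. By weights $X_j^+w_k=0$. Hence
$X_j^+X_j^-w_k=\gamma[rk]_{qt}w_k$, and so $X_j^-w_k\neq0$.

The weight $2\om_i-2\al_i-\al_j$ is conjugate under $W$ to
$2\om_i-\al_i-\al_j$, and so has multiplicity one. Therefore
$$
X_i^-X_j^-w_1=\theta\,X_j^-w_2
$$
for a scalar $\theta$. Applying $X_j^+$ gives $[r]_{qt}=\theta[2r]_{qt}$.
The vector $X_j^-w_1$ has $\mu_i=1$, and it is killed by $X_i^+$ because
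$2\om_i-\al_j$ is not a weight. So applying $X_i^+$ gives
$1=\theta[2]_{q^rt}$. We obtain
$$
(qt)^r+(qt)^{-r}=q^rt+q^{-r}t^{-1},
$$
which is false for $r>1$. \qed

\begin{rem}
For $B_2$ this shows that the operators of \cite[Section 5, Example 3]{FH}
cannot satisfy all the defining relations. The two sides of the last
equation are the two different Serre coefficients found in that example. The
proposition says nothing about modules with other rank one constituents, or
about other interpolating algebras such as those of \cite{Bo1,Bo2}.
\end{rem}

\begin{thebibliography}{KKKS}

\bibitem[Ba]{Ba} P. Baumann, {\em The canonical basis and the quantum
Frobenius morphism}, arXiv:1201.0303.

\bibitem[BK]{BK} A. Berenstein and D. Kazhdan, {\em Geometric and unipotent
crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math.
{\bf 433} (2007), 13--88.

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, {\em Tensor product
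multiplicities, canonical bases and totally positive varieties}, Invent.
Math. {\bf 143} (2001), 77--128.

\bibitem[Bo1]{Bo1} A. Bouayad, {\em Generalised quantum enveloping algebras,
coloured Kac--Moody algebras, and Langlands interpolation}, thesis,
Universit\'e Paris VII, 2013, arXiv:2201.03485.

\bibitem[Bo2]{Bo2} A. Bouayad, {\em Coloured Kac--Moody algebras, Part I},
arXiv:1412.8606.

\bibitem[FH]{FH} E. Frenkel and D. Hernandez, {\em Langlands duality for
representations of quantum groups}, Math. Ann. {\bf 349} (2011), 705--746,
arXiv:0809.4453.

\bibitem[GZ]{GZ} I. M. Gelfand and A. Zelevinsky, {\em Polyhedra in a space
of diagrams and the canonical basis in irreducible representations of
$\mathfrak{gl}_3$}, Funct. Anal. Appl. {\bf 19} (1985).

\bibitem[GK]{GK} M. Gros and M. Kaneda, {\em Contraction par Frobenius et
modules de Steinberg}, arXiv:1707.00960.

\bibitem[Kac]{Kac} V. Kac, {\em Infinite dimensional Lie algebras}, third
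edition, Cambridge University Press, 1990.

\bibitem[KKKS]{KKKS} B. H. Kahng, S.-J. Kang, M. Kashiwara and U. R. Suh,
{\em Dual perfect bases and dual perfect graphs}, arXiv:1405.1820.

\bibitem[K1]{K1} M. Kashiwara, {\em On crystal bases of the $q$-analogue of
universal enveloping algebras}, Duke Math. J. {\bf 63} (1991), 465--516.

\bibitem[K2]{K2} M. Kashiwara, {\em The crystal base and Littelmann's refined
Demazure character formula}, Duke Math. J. {\bf 71} (1993), 839--858.

\bibitem[K3]{K3} M. Kashiwara, {\em On crystal bases}, CMS Conf. Proc.
{\bf 16} (1995), 155--197.

\bibitem[K4]{K4} M. Kashiwara, {\em Similarity of crystal bases}, Contemp.
Math. {\bf 194} (1996), 177--186.

\bibitem[Li]{Li} P. Littelmann, {\em Contracting modules and standard
monomial theory for symmetrizable Kac--Moody algebras}, J. Amer. Math. Soc.
{\bf 11} (1998), 551--567.

\bibitem[Lu]{Lu} G. Lusztig, {\em Introduction to quantum groups},
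Birkh\"auser, 1993.

\bibitem[M]{M} K. McGerty, {\em Langlands duality for representations and
quantum groups at a root of unity}, Comm. Math. Phys. {\bf 296} (2010),
89--109, arXiv:0902.1485.

\end{thebibliography}

\end{document}
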